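\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amsfonts,amscd,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\idot}{{\scriptscriptstyle\bullet}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{\mathsf{id}}}
\newcommand{\tr}{\operatorname{\mathsf{tr}}}
\newcommand{\e}{\operatorname{\mathsf{e}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
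\newcommand{\K}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\hash}{\sharp}

\title{Cartier isomorphism for associative algebras\\ over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

Let $R$ be a commutative ring of prime characteristic $p$, let $A$ be a smooth commutative $R$-algebra, and let $A^{(1)}$ be its base change along the Frobenius endomorphism of $R$. The {\em Cartier isomorphism}
$$
Z^n(A)/B^n(A) \cong \Omega^n_{A^{(1)}/R}
$$
computes closed $n$-forms on $A$ modulo exact ones. It needs no hypothesis on either $R$ or $p$.

If $A$ is merely associative, unital and flat over $R$, one replaces forms with Hochschild homology classes, and the de Rham differential with the Connes-Tsygan differential $B$. Kaledin \cite{K1} found substitutes $BHH_\idot(A)$, $ZHH_\idot(A)$ for exact and closed forms. They are related by a long exact sequence whose third term we denote by $QHH_\idot(A)$. His main theorem says that if $R$ is a perfect field and $p$ is odd, then $QHH_\idot(A) \cong HH_\idot(A^{(1)})$. Thus one has a long exact sequence
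$$
\begin{CD}
BHH_\idot(A) @>{\xi}>> ZHH_\idot(A) @>{C}>> HH_\idot(A^{(1)}) @>>>,
\end{CD}
$$
and for a smooth commutative $A$, the map $C$ is the classical one.

\medskip

In this paper we drop both hypotheses. The commutative case suggests that the theorem should survive unchanged. We show that it does not, we find the statement that holds over every base, and we determine when the original one remains true.
\begin{itemize}
\item For every $R$ and $A$, there is a functorial long exact sequence
$$
HC_{n-1}(A^{(1)}) \to QHH_n(A) \to HC_n(A^{(1)}) \to HC_{n-2}(A^{(1)}).
$$
For odd $p$, the last map is the periodicity map $u$, as in Connes' sequence for $HH_\idot(A^{(1)})$. For $p=2$, it is $u+w$, where $w$ is an explicit operation that depends only on the cyclic module of $A$ (Theorem~\ref{tw.thm}).

\item Let $p=2$. Every flat lifting $\wt{R}$ of $R$ to $\Z/4\Z$ gives an $R$-linear Cartier map $C$ for all $A$, induced by a functorial $\wt{R}$-linear quasiisomorphism. Neither $A$ nor the Frobenius map has to be lifted. Conversely, a functorial quasiisomorphism that is linear over some commutative ring surjecting onto $R$ exists {\em only if} $R$ lifts to $\Z/4\Z$ (Theorem~\ref{lift.thm}).

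\item If one only asks for an additive Cartier map on homology groups, then an explicit condition on matrices over $R$ is necessary. For Noetherian rings with finite Frobenius map, it is also sufficient (Theorem~\ref{mat.thm}).

\item Over a certain finite local ring of characteristic $2$, the modules $QHH_\idot(A)$ and $HH_\idot(A^{(1)})$ need not be isomorphic even abstractly. This already happens for a homologically smooth deformation of the polynomial algebra in seven variables (Proposition~\ref{ex.prop}).
\end{itemize}
The positive results extend to DG algebras and small DG categories (Theorem~\ref{dg.thm}). All our Cartier maps restrict to the classical one on smooth commutative algebras (Proposition~\ref{comp.prop}).

\medskip

Here is what was known. For odd $p$, the identification was extended to DG algebras and general base rings by Kaledin in his work on the conjugate spectral sequence, see \cite{K2}, \cite[Section 2]{K4} and also \cite{PVV}. In this case we only give another proof. The prime $2$ is excluded in \cite{K2}, for reasons explained in Subsection 5.5 there, and it is treated over a perfect field in \cite[Section 4]{K4}. This is the closest predecessor of our work. The idea that an extra extension appears at $p=2$, and that it splits over the second Witt vectors, is Kaledin's. The relation between this extension and liftings modulo $p^2$ is studied in \cite{K3}, \cite{PVV} and \cite{Pe}. What we add is the formula and the existence theorems over a general base of characteristic $2$, their converses, and the counterexamples.

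For DG algebras we use topological Hochschild homology. Its relevance to the subject is explained in \cite{Mat} and \cite{K6}. Mao \cite[Section 8]{Mao} constructs a conjugate filtration over every commutative $\F_p$-algebra from the odd Postnikov truncations of $R^{tC_p}$, and we use the same truncations. For $p=2$, the resulting quotients are in general not the Hochschild complexes of the Frobenius twist, see Remark~\ref{dg.rem}.

We do not study convergence of the conjugate filtration. We also leave open whether the matrix condition suffices for a Cartier map that is linear over all of $R$; it gives us linearity over the subring of squares.

\medskip

Section~\ref{pre.sec} fixes notation and recalls the definitions of \cite{K1}. Section~\ref{tra.sec} contains two computations with trace maps on which the rest is based. The main theorems are stated in Section~\ref{car.sec}, where we also construct the Cartier map from a lifting. Converses and counterexamples are in Section~\ref{obs.sec}. Up to this point, everything is done with explicit complexes. Section~\ref{dg.sec} treats DG algebras and proves that the matrix condition is sufficient, and Section~\ref{comp.sec} deals with smooth commutative algebras.

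\section{Preliminaries.}\label{pre.sec}

We fix a prime $p$ and a commutative $\F_p$-algebra $R$ with Frobenius map $F$. Tensor products, Hochschild homology and cyclic homology are taken over $R$. For an $R$-module $V$, we let $V^{(1)} = R \otimes_{F,R} V$. Outside of Section~\ref{dg.sec}, an {\em algebra} is an associative unital flat $R$-algebra.

Our notation for cyclic objects follows \cite[Section 1]{K1}. Objects $[n]$ of the cyclic category $\Lambda$ are cellular decompositions of a circle, with vertex sets $V([n])$. The category $\Lambda_p$ describes their $p$-fold covers. The functors $i_p,\pi:\Lambda_p \to \Lambda$ send a cover to its total space and to its base, and $\sigma$ is the deck transformation that rotates by $1/p$ of a turn in the positive direction. The functor $j:\Delta^o \to \Lambda$ identifies $\Delta^o$ with the category of objects of $\Lambda$ with a marked vertex. Thus its left Kan extension $j_!$ is exact, and $j_!X([n])$ is a sum of copies of $X([n])$ indexed by $V([n])$.

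For a complex $E$ in the category $\Fun(\Lambda,R)$ of functors from $\Lambda$ to $R$-modules, $C_\idot(\Lambda,E)$ is the bar complex computing $HC_\idot(E) = H_\idot(\Lambda,E)$. We denote by $\K = [\K_1 \to \K_0]$ the cellular chain complex of the circle with coefficients in $R$, with augmentation $\kappa:\K_0 \to R$ and fundamental cycle $\omega \in \K_1$. We let $\K(E) = E \otimes \K$. Then $HC_\idot(\K(E)) \cong HH_\idot(E)$ by \cite[Lemma 1.2]{K1}.

An algebra $A$ defines $A_\hash \in \Fun(\Lambda,R)$, with $A_\hash([n]) = A^{\otimes V([n])}$. The complex $C_\idot(\Lambda,\K(A_\hash))$ is functorially quasiisomorphic to the Hochschild complex, and we denote it by $CH(A)$.

\begin{defn}
An {\em extension} of an object $I$ of an abelian category is a complex $P = [P_1 \to P_0]$ with isomorphisms $H_1(P) \cong I \cong H_0(P)$. An {\em equivalence} of extensions is a map of complexes that induces the identity on both copies of $I$.
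\end{defn}

An extension $P$ has a Yoneda class $[P] \in \Ext^2(I,I)$. For two extensions $P$, $P'$ of $I$ and an integer $\lambda$, we have the Baer sum
$$
P + \lambda P' = \left[\, (P_1 \oplus P'_1)/\{(\lambda x,-x) \mid x \in I\} \longrightarrow P_0 \times_I P'_0 \,\right],
$$
where $I$ is embedded in degree $1$ through $P_1$. It is functorial with respect to equivalences, and its class is $[P]+\lambda[P']$. There is an obvious equivalence $P + \lambda P' \to P$ if $\lambda I = 0$, and also if $P'$ is the trivial extension $I \oplus I[1]$.

An extension $P$ of $I \in \Fun(\Lambda,R)$ gives a long exact sequence
\begin{equation}\label{connes}
HC_{n-1}(I) \longrightarrow HC_n(P) \longrightarrow HC_n(I) \overset{[P]}{\longrightarrow} HC_{n-2}(I).
\end{equation}
For $P = \K(I)$, this is Connes' exact sequence, and $[P]$ is denoted by $u$.

For an $R[\Z/p\Z]$-module $E$, let $\e:E^\sigma \to E_\sigma$ be the obvious map from invariants to coinvariants, and let $\tr = 1 + \sigma + \dots + \sigma^{p-1}:E_\sigma \to E^\sigma$. As in \cite{K1}, we call $E$ {\em tight} if $\e$ induces an isomorphism $\Coker\tr \cong \Ker\tr$. In this case we put $\I(E) = \Im\e$, so that
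$$
\T(E) = [E_\sigma \overset{\tr}{\longrightarrow} E^\sigma]
$$
is an extension of $\I(E)$. We apply these notions pointwise to objects $E \in \Fun(\Lambda_p,R)$. Then $E_\sigma = \pi_!E$, $E^\sigma = \pi_*E$ and $\I(E)$ lie in $\Fun(\Lambda,R)$.

\begin{lemma}\label{tight.le}
For a flat $R$-module $V$, the module $V^{\otimes p}$ is tight, the terms of $\T(V^{\otimes p})$ are flat, and $r \otimes v \mapsto rv^{\otimes p}$ is an isomorphism $V^{(1)} \cong \I(V^{\otimes p})$.
\end{lemma}

\begin{proof}
The mixed terms in $(v+v')^{\otimes p}$ form orbits of length $p$, so the map to coinvariants is well-defined. If $V$ has a basis $\{e_k\}$, then $V^{\otimes p}$ is the sum of the trivial module with basis $\{e_k^{\otimes p}\}$ and a free $R[\Z/p\Z]$-module, and the claims follow. Every flat module is a filtered colimit of free ones.
\end{proof}

For $E \in \Fun(\Lambda_p,R)$, let $\K^p(E) = \pi_!(E \otimes i_p^*\K)$. This complex is spanned by symbols $x \otimes c$, where $x \in E$, $c$ is a chain on the covering circle, and $\sigma x \otimes \sigma c = x \otimes c$. We write $\ol{x}$ for the image of $x$ in $E_\sigma$, and $\ol{c}$ for the image of $c$ in $\K$. Since $\pi_!i_p^*\K = \K$, the embedding $E^\sigma \subset E$ gives a map of complexes
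\begin{equation}\label{f.eq}
f:\K(E^\sigma) \to \K^p(E), \qquad f(x \otimes \ol{c}) = x \otimes c.
\end{equation}
The map $B:\K^p_0(E) \to \K^p_1(E)$ sends $x \otimes v$, for a vertex $v$, to the product of $x$ with the fundamental cycle of the covering circle. We put
$$
Z\K(E) = [\K^p_1(E) \to \Ker B], \qquad B\K(E) = [\Im B \to 0],
$$
and $Q\K(E) = Z\K(E)/B\K(E)$. For a vertex $v$ of the covering circle, let $\gamma_v$ be the positively oriented arc from $v$ to $\sigma v$. Note that $\ol{\gamma}_v = \omega$.

\begin{lemma}\label{hom.le}
The maps $x \otimes v \mapsto \ol{x}$ and $x \mapsto f(x \otimes \omega)$ are isomorphisms $H_0(\K^p(E)) \cong E_\sigma$ and $E^\sigma \cong H_1(\K^p(E))$, and they identify the map induced by $B$ with $\tr$. In particular, $f$ takes values in $Z\K(E)$, and for a tight $E$, the complex $Q\K(E)$ is an extension of $\I(E)$.
\end{lemma}

\begin{proof}
Evaluate at $[n]$ and choose $v$. The translates of $v$ and $\gamma_v$ span a subcomplex of $i_p^*\K([n])$. Its embedding is a quasiisomorphism of bounded complexes of free $R[\Z/p\Z]$-modules, hence a homotopy equivalence. It remains to note that $d(x \otimes \gamma_v) = (\sigma^{-1}x - x) \otimes v$ and $B(x \otimes v) = \tr(\ol{x}) \otimes \gamma_v$.
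\end{proof}

For an algebra $A$, Lemma~\ref{tight.le} shows that $i_p^*A_\hash$ is tight and that $A^{(1)}_\hash \cong \I(i_p^*A_\hash)$. This isomorphism sends $1 \otimes \bigotimes_v a_v$ to the tensor that has $a_v$ at every vertex over $v$. We abbreviate $Q\K(i_p^*A_\hash)$ to $Q\K(A)$, and similarly for $B\K$, $Z\K$ and $\K^p$.

\begin{defn}
We let $QCH(A) = C_\idot(\Lambda,Q\K(A))$, with homology $QHH_\idot(A)$. The complexes $BCH(A)$, $ZCH(A)$ and the groups $BHH_\idot(A)$, $ZHH_\idot(A)$ are defined in the same way from $B\K(A)$, $Z\K(A)$.
\end{defn}

The last two groups are those of \cite[Definition 4.3]{K1}. The terms of $E \otimes i_p^*\K$ are pointwise induced, hence acyclic for $\pi_!$. So over any base, edgewise subdivision \cite[Lemma 1.2]{K1} identifies $HC_\idot(\K^p(A))$ with $HH_\idot(A)$, and $B$ with the Connes-Tsygan differential. We obtain long exact sequences
\begin{equation}\label{two.seq}
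\begin{CD}
BHH_\idot(A) @>{\xi}>> ZHH_\idot(A) @>>> QHH_\idot(A) @>>>,\\
ZHH_\idot(A) @>{\zeta}>> HH_\idot(A) @>{\beta}>> BHH_{\idot+1}(A) @>>>,
\end{CD}
\end{equation}
with $B = \zeta \circ \xi \circ \beta$.

\section{Trace maps.}\label{tra.sec}

We first compute the extension $Q\K(E)$. The argument is the same for all primes.

\begin{prop}\label{baer.prop}
For a tight $E \in \Fun(\Lambda_p,R)$, there are an extension $\ol{Q}$ of $I = \I(E)$ and equivalences
$$
Q\K(E) \longrightarrow \ol{Q} \longleftarrow \K(I) + \tbinom{p}{2}\T(E),
$$
all functorial in $E$.
\end{prop}

\begin{proof}
Put $\lambda = \binom{p}{2}$. Consider the surjective map
$$
g:\K^p_1(E) \to E_\sigma \otimes \K_1, \qquad g(x \otimes c) = \ol{x} \otimes \ol{c}.
$$
We have $g \circ f = \e \otimes \id$. Thus a cycle $f(x \otimes \omega)$ lies in $\Ker g$ if and only if $\e(x)=0$, and by tightness, this means that it lies in $\Im B$. Therefore $[\Ker g/\Im B \to d(\Ker g)]$ is an acyclic subcomplex of $Q\K(E)$. Let
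$$
\ol{Q} = [E_\sigma \otimes \K_1 \longrightarrow \Ker B/d(\Ker g)]
$$
be the quotient. The embedding $I \to \ol{Q}_1$ is $y \mapsto y \otimes \omega$.

For $x \in E$ and a vertex $v$ of the covering circle, we have
$$
f(\tr(\ol{x}) \otimes \ol{v}) = \sum_{l=0}^{p-1} x \otimes (\sigma^l v - v) = d\Big(\sum_{0 \leq m < l \leq p-1} x \otimes \sigma^m\gamma_v\Big),
$$
where the first equality uses $p=0$. The last sum has $\lambda$ terms, and $g$ sends each of them to $\ol{x} \otimes \omega$. Hence in $\ol{Q}_0$, we have
\begin{equation}\label{key}
f(\tr(y) \otimes c) = \lambda\,\kappa(c)\,d(y \otimes \omega), \qquad y \in E_\sigma,\ c \in \K_0.
\end{equation}

Now let $P = \K(I) + \lambda\T(E)$, so that $P_0 = (I \otimes \K_0) \times_I E^\sigma$. The map
$$
q:E^\sigma \otimes \K_0 \to P_0, \qquad q(x \otimes c) = (\e(x) \otimes c,\kappa(c)x)
$$
is surjective with kernel $\Im\tr \otimes \Ker\kappa$, as one sees by splitting $\kappa$ at each $[n]$. By \eqref{key}, $f$ induces a map $h_0:P_0 \to \ol{Q}_0$ with $h_0 \circ q = f$. Define $h_1:P_1 \to \ol{Q}_1$ by
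$$
h_1(z,y) = z + \lambda y \otimes \omega, \qquad z \in I \otimes \K_1,\ y \in E_\sigma.
$$
This vanishes on the relations that define $P_1$.

Let us check that $h$ commutes with the differentials. For $z = \e(x) \otimes c$, we have $d(z,0) = q(x \otimes dc)$, so that $h_0d(z,0) = df(x \otimes c) = dh_1(z,0)$. For $y \in E_\sigma$, we have $d(0,y) = q(\tr(y) \otimes \ol{v})$, so that $h_0d(0,y) = dh_1(0,y)$ by \eqref{key}. By construction, $h$ is the identity on both copies of $I$.
\end{proof}

For odd $p$, the coefficient $\binom{p}{2}$ vanishes in $R$. For $p=2$, we have to understand $\T(i_2^*A_\hash)$. For a flat module $V$, let $S^2V$ and $D^2V$ be the coinvariants and the invariants in $V \otimes V$, and put
$$
\N(V) = \T(V \otimes V) = [S^2V \overset{\tr}{\longrightarrow} D^2V].
$$
This is a functorial extension of $V^{(1)}$. Applying it pointwise gives an extension $\N(A_\hash)$ of $A^{(1)}_\hash$. It has the same values as $\T(i_2^*A_\hash)$, but different transition maps, since it comes from the trivial double cover of the circle instead of the connected one. To compare the two, we use the multiplication on $\N(A)$; cf.\ \cite{K3}, \cite{PVV}.

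\begin{lemma}\label{untw.le}
Let $p=2$. For an algebra $A$, there are an extension $P$ of $A^{(1)}_\hash$ and equivalences $\T(i_2^*A_\hash) \leftarrow P \to \N(A_\hash)$, all functorial in $A$.
\end{lemma}

\begin{proof}
The module $D^2A$ is a subalgebra of $A \otimes A$, and $S^2A$ is a bimodule over it. The trace is a bimodule map, and $\tr(y)y' = y\tr(y')$ for all $y,y' \in S^2A$. Therefore $\N(A)$ is a DG algebra.

Let $S$ be a non-empty finite set with a free involution $\sigma$, and let $\ol{S} = S/\sigma$. For every orbit $o \in \ol{S}$, the complex $\T(A^{\otimes o})$ is canonically $\N(A)$. Define
$$
m_S:\N(A)^{\otimes\ol{S}} \to \T(A^{\otimes S})
$$
as follows. In degree $0$, take the tensor product of invariant tensors $x_o$. In degree $1$, send $\ol{y}_o \otimes \bigotimes_{o' \neq o}x_{o'}$ to the class of $y_o \otimes \bigotimes_{o' \neq o}x_{o'}$. In higher degrees, take $0$. This is a map of complexes, because $\tr(y \otimes x) = \tr(y) \otimes x$ for invariant $x$, and because $\tr(y) \otimes y'$ and $y \otimes \tr(y')$ have the same class in coinvariants.

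Let $h:S \to S'$ be an equivariant map, with total orders on its fibers preserved by $\sigma$. The fiber of $\ol{S} \to \ol{S'}$ over the orbit $o$ of an element $s \in S'$ is identified with $h^{-1}(s)$, so it is also totally ordered. Multiplication along the fibers makes both sides of $m_S$ functorial in $S$. The choice of $s$ identifies $A^{\otimes h^{-1}(o)} \to A^{\otimes o}$ with the iterated product in the algebra $A \otimes A$. Since the product in $\N(A)$ is induced by the product in $A \otimes A$, the maps $m_S$ commute with $h$.

The terms and the homology of $\N(A)$ are flat. By the K\"unneth formula, the homology of the source of $m_S$ is $(A^{(1)})^{\otimes\ol{S}}$ in degree $0$, and a sum of copies of this module indexed by $\ol{S}$ in degree $1$. Evaluating on the tensors $\bigotimes_o(a_o \otimes a_o)$, we see that $m_S$ is the identity on $H_0$ and the sum map on $H_1$.

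Let $P(\ol{S})$ be the quotient of the canonical truncation $\tau_{\leq 1}(\N(A)^{\otimes\ol{S}})$ by the kernel of this sum map. It depends only on $\ol{S}$, and $m_S$ induces an equivalence $P(\ol{S}) \to \T(A^{\otimes S})$. Now take for $S$ first the vertex set of the connected double cover of $[n]$, and then $V([n]) \times \Z/2\Z$. In both cases, $\ol{S} = V([n])$.
\end{proof}

\section{Cartier isomorphism.}\label{car.sec}

For $p=2$, denote by $w \in \Ext^2(A^{(1)}_\hash,A^{(1)}_\hash)$ the class of $\N(A_\hash)$. Here is the form of the Cartier isomorphism that holds without assumptions.

\begin{theorem}\label{tw.thm}
For every $R$ and every algebra $A$, a functorial chain of $R$-linear equivalences connects $Q\K(A)$ with $\K(A^{(1)}_\hash)$ if $p$ is odd, and with $\K(A^{(1)}_\hash) + \N(A_\hash)$ if $p=2$. In particular, in the long exact sequence
\begin{equation}\label{tw.seq}
HC_{n-1}(A^{(1)}) \to QHH_n(A) \to HC_n(A^{(1)}) \to HC_{n-2}(A^{(1)})
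\end{equation}
given by \eqref{connes}, the last map is $u$ if $p$ is odd and $u+w$ if $p=2$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{baer.prop} and Lemma~\ref{untw.le}.
\end{proof}

\begin{defn}\label{car.def}
A {\em Cartier isomorphism} over $R$ is a family of isomorphisms of abelian groups
$$
C:QHH_n(A) \cong HH_n(A^{(1)}),
$$
functorial in the algebra $A$, that commute with the maps from $HC_{n-1}(A^{(1)})$ and to $HC_n(A^{(1)})$. Its composition with $ZHH_n(A) \to QHH_n(A)$ is the {\em Cartier map}, also denoted by $C$.
\end{defn}

A Cartier isomorphism turns the first sequence in \eqref{two.seq} into the sequence displayed in the Introduction. Every functorial chain of equivalences between $Q\K(A)$ and $\K(A^{(1)}_\hash)$ gives one. Thus Theorem~\ref{tw.thm} settles the case of odd $p$, and {\em until the end of Section~\ref{obs.sec}, we assume that $p=2$.}

By a {\em lifting} of $R$ we mean a commutative flat $\Z/4\Z$-algebra $\wt{R}$ with an isomorphism $\wt{R}/2\wt{R} \cong R$.

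\begin{theorem}\label{lift.thm}
For a surjective map $R' \to R$ of commutative rings, the following are equivalent.
\begin{enumerate}
\item[(i)] The map factors as $R' \to \wt{R} \to R$ for some lifting $\wt{R}$ of $R$.
\item[(ii)] The extensions $Q\K(A)$ and $\K(A^{(1)}_\hash)$ are connected by a chain of $R'$-linear equivalences functorial in $A$.
\item[(iii)] The complexes $QCH(A)$ and $CH(A^{(1)})$ are connected by a chain of $R'$-linear quasiisomorphisms functorial in $A$.
\end{enumerate}
In particular, every lifting of $R$ gives an $R$-linear Cartier isomorphism.
\end{theorem}

For a matrix $a$ over $R$, let $a^{(1)}$ be the matrix of the squares of its entries. For two composable finite matrices $a$, $b$, define a matrix $\delta(a,b)$ by
$$
\delta(a,b)_{ik} = \sum_{l<m}a_{il}b_{lk}\,a_{im}b_{mk}.
$$

\begin{theorem}\label{mat.thm}
If a Cartier isomorphism over $R$ exists, then
\begin{equation}\label{star}
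\delta(a,b)\big(\Ker b^{(1)}\big) \subset \Im a^{(1)} \quad\text{whenever } ab=0.
\end{equation}
Conversely, if $R$ is Noetherian, $F$ is finite and \eqref{star} holds, then there is a Cartier isomorphism over $R$ that is linear over the subring $F(R)$.
\end{theorem}

In Theorem~\ref{lift.thm}, (ii) obviously implies (iii). We now deduce (ii) from (i), by a variant of the polynomial Witt vectors of \cite{K5}. The remaining claims of the two theorems are proved in Sections~\ref{obs.sec} and~\ref{dg.sec}.

\begin{lemma}\label{spl.le}
Let $\wt{R}$ be a lifting of $R$. For every flat $R$-module $V$, there are functorial $\wt{R}$-linear equivalences
$$
\N(V) \longleftarrow \N'(V) \longrightarrow V^{(1)} \oplus V^{(1)}[1].
$$
\end{lemma}

\begin{proof}
Flat modules are the ind-objects in the category of finitely generated free ones, so it suffices to treat the latter. For a finitely generated free $\wt{R}$-module $\wt{V}$, put
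$$
W = (\wt{V} \otimes_{\wt{R}} \wt{V})^\sigma/2\tr(\wt{V} \otimes_{\wt{R}} \wt{V}).
$$
For two maps $h$, $h'$ of such modules and an invariant tensor $x$, we have
$$
(h+2h')^{\otimes 2}x - h^{\otimes 2}x = 2\tr((h \otimes h')x).
$$
Since reduction modulo $2$ is full and essentially surjective, $W = W(V)$ is a functor of $V = \wt{V}/2\wt{V}$. The trace induces a map $\nu:S^2V \to W(V)$, reduction induces a map $\rho:W(V) \to D^2V$, and $\rho \circ \nu = \tr$.

In a basis $\{e_k\}$, the module $W(V)$ is a sum of copies of $\wt{R}$ generated by $e_k \otimes e_k$, and of copies of $R$ generated by $\tr(e_k \otimes e_l)$, $k < l$. We have $\nu(e_k^2) = 2e_k \otimes e_k$, and by flatness, multiplication by $2$ identifies $R$ with $2\wt{R}$. Hence $\nu$ is injective, and $\rho$ identifies its cokernel with $V^{(1)}$.

Let $\N'(V) = [V^{(1)} \oplus S^2V \to W(V)]$, with the differential $(x,y) \mapsto \nu(y)$. It projects onto the trivial extension. The map to $\N(V)$ is $\rho$ in degree $0$ and $(x,y) \mapsto x+y$ in degree $1$, where $V^{(1)} = \Ker\tr \subset S^2V$.
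\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift.thm}, (i)$\Rightarrow$(ii).]
Apply Lemma~\ref{spl.le} pointwise to $A_\hash$, take the Baer sum with $\K(A^{(1)}_\hash)$, and use Theorem~\ref{tw.thm}.
\end{proof}

\begin{remark}
Every field has a lifting, namely its Cohen ring modulo $4$. So does every perfect ring, and every smooth or syntomic algebra over a ring that has a lifting \cite[Tag 07M8]{St}. If $R$ is smooth over a field or over a perfect ring, then its cotangent complex over $\F_2$ is a projective module, so any two liftings are isomorphic. In this case, the resulting Cartier isomorphism is independent of choices. On the other hand, Theorem~\ref{lift.thm} with $R'=R$ shows that an $R$-linear functorial quasiisomorphism exists for no $R \neq 0$.
\end{remark}

\section{Obstructions.}\label{obs.sec}

Let $M$ be a complex of flat $R$-modules in non-negative homological degrees. The functors $S^2$ and $D^2$ preserve zero maps, so we can apply $\N$ termwise. We denote the total complex by $\N(M)$. We have a long exact sequence
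\begin{equation}\label{N.seq}
H_{n-1}(M^{(1)}) \to H_n(\N(M)) \to H_n(M^{(1)}) \overset{w_M}{\longrightarrow} H_{n-2}(M^{(1)}).
\end{equation}
The functor $M \mapsto M^{(1)}$ preserves quasiisomorphisms between such complexes, and therefore so does $\N$.

\begin{lemma}\label{delta.le}
Let $M$ be a complex $M_2 \to M_1 \to M_0$ of finitely generated free modules, with differentials given by matrices $b$ and $a$. Then $w_M:\Ker b^{(1)} \to \Coker a^{(1)}$ is induced by $\delta(a,b)$.
\end{lemma}

\begin{proof}
Lift $x \in \Ker b^{(1)}$ to $\sum_k x_k\,e_k \otimes e_k \in D^2M_2$. Its image in $D^2M_1$ has no diagonal terms, so it is the trace of
$$
\sum_k\sum_{l<m}x_kb_{lk}b_{mk}\,e_le_m \in S^2M_1.
$$
The image of this element in $S^2M_0$ lies in $\Ker\tr = M_0^{(1)}$ and represents $w_M(x)$. The coefficient of $e_i^2$ in it is $\sum_k\delta(a,b)_{ik}x_k$.
\end{proof}

Now let $A = A_0 \oplus A_1 \oplus \dots$ be a graded algebra. Then $A_\hash$ is the sum of its components $A^m_\hash$ of weight $m \geq 0$, and $\bigoplus_m\N(A^m_\hash) \to \N(A_\hash)$ is an equivalence. By Theorem~\ref{tw.thm}, the complex $QCH(A)$ decomposes by weight up to a functorial quasiisomorphism, and so does the sequence \eqref{tw.seq}.

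Let $X$ be the Hochschild simplicial module of $A_0$ with coefficients in $A_1$, so that $X_n = A_1 \otimes A_0^{\otimes n}$. Let $M(A)$ be its normalized complex: $M(A)_n$ is the common kernel of all the faces but the last, and the last face is the differential. Its terms are direct summands of the $X_n$, hence flat.

\begin{lemma}\label{wt.le}
The weight $1$ components of $QCH(A)$ and $CH(A^{(1)})$ are functorially quasiisomorphic to $\N(M(A))$ and $M(A)^{(1)} \oplus M(A)^{(1)}[1]$. In weight $1$, the sequence \eqref{tw.seq} becomes \eqref{N.seq}, while $u=0$.
\end{lemma}

\begin{proof}
Marking the position of the factor $A_1$ gives $A^1_\hash = j_!X$. Let $v$ be the marked vertex. For any extension $P$ of $X^{(1)}$, we have an equivalence
$$
P \to (X^{(1)} \otimes j^*\K) + P
$$
given by $y \mapsto (0,y)$ in degree $1$ and by $x \mapsto ([x] \otimes v,x)$ in degree $0$, where $[x] \in X^{(1)}$ is the class of $x$. Applying $j_!$ gives an equivalence $j_!P \to \K(j_!X^{(1)}) + j_!P$. Moreover, $C_\idot(\Lambda,j_!P)$ is functorially quasiisomorphic to the total chain complex of $P$. Taking the trivial extension for $P$, we get the claims about $CH(A^{(1)})$ and $u$.

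Now take $P = \N(X)$. The natural map $j_!\N(X) \to \N(j_!X)$ is an equivalence, so the weight $1$ component of $QCH(A)$ is the total chain complex of $\N(X)$. Since $\N$ preserves zero maps, the embeddings $M(A)_n \subset X_n$ define a chain map from $\N(M(A))$ to this complex. It is compatible with the long exact sequences, and it is a quasiisomorphism because $M(A)^{(1)}$ is the normalized complex of $X^{(1)}$.
\end{proof}

\begin{lemma}\label{test.le}
Fix $n \geq 1$. To every complex $M$ of finitely generated free $R$-modules in degrees $1,\dots,n$, one can functorially associate a graded algebra $A$, free of finite rank over $R$, and a quasiisomorphism $M \to M(A)$, so that only weight $1$ contributes to $QHH_i(A)$ and $HH_i(A^{(1)})$ for $i=1,2$.
\end{lemma}

\begin{proof}
Let $A_0$ have a basis consisting of orthogonal idempotents $1_0,\dots,1_n$ with sum $1$ and elements $d_l = 1_{l-1}d_l1_l$, $1 \leq l \leq n$. Let $A_1 = \bigoplus M_l$, with $x = 1_lx1_0$ for $x \in M_l$. Put $A = A_0 \oplus A_1$. For $x \in M_l$, let $d_lx$ be the differential of $x$, and let all the other products among the $d_l$ and elements of $A_1$ be zero. This is associative because $M$ is a complex.

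The element $x \otimes d_1 \otimes \dots \otimes d_l$, $x \in M_l$, is killed by all the faces but the last, and these elements define a chain map $M \to M(A)$.

Hochschild homology can be computed by the normalized complex relative to the separable subalgebra spanned by the idempotents (see \cite[Section 1.2]{Lo}). This complex is spanned by cyclically composable words in which an idempotent can occur only as the first letter. For $A_0$ with coefficients in $A_1$, the only such words are $x \otimes d_1 \otimes \dots \otimes d_l$. Hence $M \to M(A)$ is a quasiisomorphism.

For $A^{(1)}$, the only words of weight $0$ are the idempotents themselves. A word of weight $m$ has at least $2m$ letters, since $M_0=0$. Thus $HH_\idot(A^{(1)})$ is concentrated in degree $0$ in weight $0$, and in degrees $\geq 3$ in weights $m \geq 2$. The second bound passes to $HC_\idot(A^{(1)})$ by Connes' sequence, and then to $QHH_\idot(A)$ by \eqref{tw.seq}. Finally, $A_0$ is obtained by flat base change from an algebra over $\F_2$, and $\F_2$ has a lifting. Therefore $QHH_\idot(A_0) \cong HH_\idot(A_0^{(1)})$ is concentrated in degree $0$.
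\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift.thm}, (iii)$\Rightarrow$(i).]
We work in the category of all functors from finitely generated free $R$-modules to $R'$-modules. Let $I$ be the functor $V \mapsto V^{(1)}$. Apply (iii) to the algebras given by Lemma~\ref{test.le} for $M = V[1]$, and truncate to degrees $1$ and $2$. By Lemma~\ref{wt.le}, we get $\N \cong I \oplus I[1]$ in the derived category. Hence $[\N] = 0$.

Let $J \subset D^2$ be the image of the trace. The class $[\N]$ is the image of the class of $0 \to J \to D^2 \to I \to 0$ under the second map in the exact sequence
$$
\Ext^1(I,S^2) \to \Ext^1(I,J) \to \Ext^2(I,I).
$$
Therefore there are an exact sequence
$$
0 \longrightarrow S^2 \overset{\nu}{\longrightarrow} W \longrightarrow I \longrightarrow 0
$$
and a map $\rho:W \to D^2$ over $I$ such that $\rho \circ \nu = \tr$. Since $W(0)=0$, the functor $W$ preserves zero maps. Evaluating at $R$, we get an exact sequence of $R'$-modules
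\begin{equation}\label{W.R}
0 \longrightarrow R \overset{\nu}{\longrightarrow} W(R) \overset{\rho}{\longrightarrow} R \longrightarrow 0.
\end{equation}

Choose $x \in W(R)$ with $\rho(x)=1$. Let $\iota_1,\iota_2:R \to R^2$ be the coordinate embeddings, and put
$$
y = W(\iota_1+\iota_2)x - W(\iota_1)x - W(\iota_2)x.
$$
Since $I$ is additive, $y = \nu(z)$ for a unique $z \in S^2(R^2)$. We have $\tr(z) = \rho(y) = e_1 \otimes e_2 + e_2 \otimes e_1$. Both coordinate projections kill $y$, hence also $z$. It follows that $z = e_1e_2$. Now apply the sum map $R^2 \to R$. Its composition with $\iota_1+\iota_2$ is $2=0$, and we obtain
$$
-2x = \nu(1).
$$

Since $R' \to R$ is surjective, \eqref{W.R} now shows that $x$ generates $W(R)$. Thus $W(R)$ is a quotient ring $\wt{R}$ of $R'$ with unit $x$, and $\rho$ is a ring map with kernel $2\wt{R}$. Multiplication by $2$ on $\wt{R}$ equals $-\nu \circ \rho$, so its kernel is also $2\wt{R}$. This means that $\wt{R}$ is a flat $\Z/4\Z$-algebra.
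\end{proof}

\begin{proof}[Proof of Theorem~\ref{mat.thm}, necessity.]
A Cartier isomorphism forces $u+w$ and $u$ to have the same kernel on $HC_\idot(A^{(1)})$. Given matrices with $ab=0$, place the complex $M$ of Lemma~\ref{delta.le} in degrees $1,2,3$, and take the algebra $A$ of Lemma~\ref{test.le}. In weight $1$, we have $u=0$ and $u+w=w_M$ by Lemma~\ref{wt.le}. Hence $w_M=0$, which is \eqref{star}.
\end{proof}

The ring in the next statement is Koblitz's example of an ideal without divided powers, see \cite[\S 3]{BO}.

\begin{prop}\label{ex.prop}
Let $R$ be the quotient of $\F_2[a_1,a_2,a_3,b_1,b_2,b_3]$ by the squares of the six variables and by $a_1b_1+a_2b_2+a_3b_3$.
\begin{enumerate}
\item[(i)] There is an algebra $A$, free of finite rank over $R$, such that the finite groups $QHH_2(A)$ and $HH_2(A^{(1)})$ have different orders.
\item[(ii)] Let $A$ be the universal enveloping algebra of the Lie algebra over $R$ with basis $s,t,x,y_1,y_2,y_3,z$ whose only non-zero brackets, up to antisymmetry, are
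$$
[t,x] = b_1y_1+b_2y_2+b_3y_3, \qquad [s,y_l] = a_lz.
$$
Then the $R$-module $HH_1(A^{(1)})$ is free, and $QHH_1(A)$ is not.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a$ be the row $(a_l)$, let $b$ be the column $(b_l)$, and let $M$ be the resulting complex $R \to R^3 \to R$ in degrees $2,1,0$. Put $c_l = a_lb_l$. Then $a^{(1)}$ and $b^{(1)}$ vanish, and $\delta = \delta(a,b) = c_1c_2+c_1c_3+c_2c_3$.

Grade $R$ by $\Z^3$ so that $\deg a_l = -\deg b_l$ is the $l$-th basis vector. The component of degree $0$ is
$$
\F_2[c_1,c_2,c_3]/(c_1^2,c_2^2,c_3^2,c_1+c_2+c_3) \cong \F_2[c_1,c_2]/(c_1^2,c_2^2),
$$
and in this ring, $\delta = c_1c_2 \neq 0$. By \eqref{N.seq} and Lemma~\ref{delta.le}, we have
$$
H_1(\N(M)) \cong R^3 \oplus R/\delta R.
$$
For (i), apply Lemma~\ref{test.le} to $M[1]$. By Lemma~\ref{wt.le}, $QHH_2(A)$ is the module above, while $HH_2(A^{(1)}) \cong R^4$.

In (ii), the only non-trivial Jacobi identity is the relation $ab=0$, and $A$ is free over $R$ by the Poincar\'e-Birkhoff-Witt Theorem. The structure constants have square $0$, so $A^{(1)}$ is a polynomial algebra, and $HH_1(A^{(1)})$ is free.

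Give weight $0$ to $s$, $t$, and weight $1$ to the span $V$ of the other generators. Then $A_0 = R[s,t]$ and $A_1 = V \otimes A_0$. The complex $M(A)$ is homotopy equivalent to the Koszul complex of the commuting operators $[s,-]$, $[t,-]$ on $V \otimes A_0$, and these act only on $V$. The Koszul complex of $V$ has the direct summand spanned by $x \otimes (s \wedge t)$, the elements $y_l \otimes s$, and $z$. This summand is $M$. By Lemma~\ref{wt.le}, $R/\delta R$ is a direct summand of $QHH_1(A)$. It is not projective, since $\delta$ is a non-zero element of the maximal ideal of the local ring $R$.
\end{proof}

The algebra in (ii) is homologically smooth, by the Chevalley-Eilenberg resolution, and it becomes a polynomial algebra over the residue field of $R$.

\section{DG algebras.}\label{dg.sec}

In this section, $p$ is again arbitrary, and $A$ is a DG algebra or a small DG category over $R$. We use the language of $\infty$-categories, and all tensor products, including $A^{(1)}$, are derived. We write $\Sph$ for the sphere spectrum, $\TT$ for the circle group, and $C_p \subset \TT$ for its subgroup of order $p$, and we identify $\TT/C_p$ with $\TT$.

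We need the following standard facts, see \cite[Sections III.2, IV.2]{NS}. The spectrum $THH(A)$ is a $\TT$-equivariant module over $THH(R)$, and $CH(A) = THH(A) \otimes_{THH(R)} R$. The Tate diagonal, applied to each term of the cyclic bar construction, gives an equivariant Frobenius map $THH(A) \to THH(A)^{tC_p}$ compatible with the module structure. Finally, $THH(R)$ is initial among $E_\infty$-rings with a $\TT$-action and a non-equivariant map from $R$.

The ring $R^{tC_p}$ receives two equivariant maps. One is the obvious map $\iota:R \to R^{tC_p}$, and the other is
$$
\phi:THH(R) \to THH(R)^{tC_p} \to R^{tC_p}.
$$
Unless stated otherwise, $R$-linearity refers to $\iota$. For a flat module $V$, the Tate diagonal gives a functorial $R^{tC_p}$-linear isomorphism
\begin{equation}\label{tate}
V \otimes_{R,\phi} R^{tC_p} \cong (V^{\otimes p})^{tC_p}.
\end{equation}
Indeed, both sides are additive in $V$, commute with filtered colimits of flat modules, and agree for $V=R$.

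Following \cite{Mao}, we use the odd truncations of $R^{tC_p}$. Put
$$
\mathcal{V}_n = \big(THH(A) \otimes_{THH(R),\phi} \tau_{\geq 2n-1}R^{tC_p}\big)_{h\TT}[1],
$$
and let $CC(A) = CH(A)_{h\TT}$. The Frobenius map and the boundary map $CH(A)^{tC_p} \to CH(A)_{hC_p}[1]$ give maps $\mu_n:\mathcal{V}_n \to CC(A)[2]$. Define
$$
BCH(A) = \operatorname{fib}(\mu_1), \quad ZCH(A) = \operatorname{fib}(\mu_0), \quad QCH(A) = \mathcal{V}_0/\mathcal{V}_1.
$$
The generator of $H^2(B\TT,R)$ acts on $CC(A)$ as $u$, and it is invertible in $R^{tC_p}$. It thus identifies $\mathcal{V}_1[-2]$ with $\mathcal{V}_0$, so that $\mu_0 = u \circ \mu_1[-2]$. We obtain exact triangles
\begin{equation}\label{two.tr}
\begin{aligned}
&BCH(A) \to ZCH(A) \to QCH(A),\\
&ZCH(A) \to CH(A) \to BCH(A)[-1].
\end{aligned}
\end{equation}
They are derived Morita-invariant, since so is $THH(A)$ with its Frobenius map.

\begin{lemma}\label{dg.le}
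For a flat algebra $A$ placed in degree $0$, these complexes agree with those of Section~\ref{pre.sec}, and \eqref{two.tr} gives \eqref{two.seq}.
\end{lemma}

\begin{proof}
The spectrum $THH(A) \otimes_{THH(R)} \tau_{\geq m}R^{tC_p}$ is the realization of the cyclic object
$$
[n] \mapsto A^{\otimes_{\Sph}n} \otimes_{R^{\otimes_{\Sph}n}} \tau_{\geq m}R^{tC_p}.
$$
Apply the argument for \eqref{tate} to each of the $n$ tensor factors. It shows that the Tate diagonal identifies this cyclic object with the truncation $\tau_{\geq m}$ of the fiberwise Tate construction of $i_p^*A_\hash$ along $\pi$. This Tate construction is the periodic complex built from $\K^p(A)$ by means of $B$. Hence $\mathcal{V}_0$ is $C_\idot(\Lambda,-)$ of
$$
\dots \to \K^p_1(A) \to \K^p_0(A) \overset{B}{\to} \K^p_1(A) \to \Ker B,
$$
with $\Ker B$ in degree $0$. The complex $\mathcal{V}_1$ comes from the subcomplex that ends with $\Im B$ in degree $1$. The maps $\mu_0$, $\mu_1$ come from the projection onto the terms of degree $\geq 2$, and $u$ is the periodicity shift. The kernels of the two projections are $Z\K(A)$ and $B\K(A)$, and the claim follows.
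\end{proof}

We identify $\pi_0R^{tC_p}$ and $\pi_{-1}R^{tC_p}$ with $H_1(Q\K(R)) = R$ and $H_0(Q\K(R)) = R$. The two homotopy groups give a sequence \eqref{tw.seq} for every $A$. By the functoriality of \eqref{tate} with respect to maps $R \to V$, it is the same sequence as before for a flat algebra.

Put $O = \tau_{[0,1]}R^{tC_p}$, and let $w \in \Ext^2_O(R,R)$ be the Postnikov invariant of the $O$-module $O$. Restricted along $\phi$, it acts on $CH(A^{(1)}) = CH(A) \otimes_{R,\phi} \pi_0O$. For $p=2$, \eqref{tate} gives a functorial $R$-linear isomorphism
\begin{equation}\label{O.N}
V \otimes_{R,\phi} O \cong \N(V),
\end{equation}
so this agrees with our earlier use of the letter $w$.

\begin{theorem}\label{dg.thm}
For every DG algebra or small DG category $A$ over $R$, the last map in \eqref{tw.seq} is $u+\binom{p}{2}w$. Moreover, there is a functorial isomorphism $QCH(A) \cong CH(A^{(1)})$, compatible with the maps from $CC(A^{(1)})[1]$ and to $CC(A^{(1)})$, in each of the following cases.
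\begin{enumerate}
\item[(i)] The prime $p$ is odd. The isomorphism is then $R$-linear.
\item[(ii)] We have $p=2$, and $R$ has a lifting $\wt{R}$. The isomorphism is then $\wt{R}$-linear.
\item[(iii)] We have $p=2$, $R$ is Noetherian, $F$ is finite, and \eqref{star} holds. The isomorphism is then $F(R)$-linear on homology.
\end{enumerate}
\end{theorem}

\begin{proof}
The object $L = (\tau_{[-1,0]}R^{tC_p})[1]$ is an equivariant module over $\tau_{\geq 0}R^{tC_p}$ concentrated in degrees $0$ and $1$. Hence it is an equivariant $O$-module.

The map $\iota$ is equivariant and surjective on $\pi_0$, so the homotopy fixed point spectral sequence for $O$ degenerates. Therefore $\tau_{\geq 0}(O^{h\TT}) \to O$ is an isomorphism. This trivializes the action of $\TT$ on the $E_\infty$-ring $O$, compatibly with $\iota$. By the universal property of $THH(R)$, the map $\phi:THH(R) \to O$ then factors equivariantly through $R$. We conclude that
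\begin{equation}\label{Q.L}
QCH(A) \cong \big(CH(A) \otimes_{R,\phi} L\big)_{h\TT}.
\end{equation}

The Postnikov invariant of $L$ is an equivariant $O$-linear map $R \to R[2]$. The actions are trivial, and $\Ext^i_O(R,R)$ is $0$ for $i<0$ and $R$ for $i=0$. Thus this invariant lies in
$$
\Ext^2_O(R,R) \oplus H^2(B\TT,R).
$$
The second component can be computed after restriction along $\iota$. There we have $L = Q\K(R) = \K$, so the component is $u$. The first component is computed by forgetting the action. The generator $\eps \in \pi_{-1}R^{tC_p}$ defines a map of $O$-modules $O \to L$ that is the identity on $\pi_0$. For odd $p$, this map vanishes on $\pi_1$, because $\eps^2=0$. For $p=2$, it is the identity on $\pi_1$, because $\eps$ is invertible and defined over $\F_2$. Hence the Postnikov invariant is $u+\binom{p}{2}w$, and \eqref{Q.L} gives the first claim.

Suppose that $\binom{p}{2}w$ vanishes after a restriction of scalars that retains the action of $R$ through $\phi$. Then $L$ becomes the fiber $R[\TT]$ of $u$, and \eqref{Q.L} becomes $CH(A^{(1)})$, with the required compatibility. This proves (i).

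For (ii), restrict along $\phi \otimes \iota:R \otimes_{\Sph} \wt{R} \to O$. Modules over $R \otimes_{\Sph} \wt{R}$ are the same as additive functors from finitely generated free $R$-modules to the derived $\infty$-category of $\wt{R}$, and these form a full subcategory in all functors. By \eqref{O.N}, the module $O$ corresponds to $\N$. This splits by Lemma~\ref{spl.le}, so $w$ vanishes.

For (iii), restrict along $\phi$ only. Then $w$ becomes a class $\theta \in \Ext^2_R(F_*R,F_*R)$. Choose an exact sequence $0 \to K \to R^m \to F_*R \to 0$, and represent $\theta$ by an extension
\begin{equation}\label{pure}
0 \to F_*R \to K' \to K \to 0.
\end{equation}
Let $U$ be a finitely generated module, with a resolution $M$ by finitely generated free modules. Apply \eqref{O.N} to the simplicial module whose normalized complex is $M$. As at the end of the proof of Lemma~\ref{wt.le}, we get $M \otimes_{R,\phi} O \cong \N(M)$. Hence the connecting map
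$$
\Tor_1(U,K) = \Tor_2(U,F_*R) \to U \otimes F_*R
$$
of \eqref{pure} is $w_M$. It vanishes by Lemma~\ref{delta.le} and \eqref{star}. Thus \eqref{pure} is pure exact. Since $K$ is finitely presented, it splits, and $\theta=0$. The resulting isomorphism is linear with respect to $\phi$, and $\phi(r) = \iota(r^2)$ in $\pi_0O$.
\end{proof}

By Lemma~\ref{dg.le}, case (iii) completes the proof of Theorem~\ref{mat.thm}.

\begin{remark}\label{dg.rem}
As an equivariant $R$-module with respect to $\iota$, the object $L$ is the induced module $R[\TT]$ for every $p$. However, the tensor product in \eqref{Q.L} is taken along $\phi$, and for $p=2$, the identification does not respect this structure. The discrepancy is $w$, and by Proposition~\ref{ex.prop}, it can change the homology groups.
\end{remark}

\section{Comparison.}\label{comp.sec}

Let $A$ be a smooth commutative $R$-algebra. Antisymmetrization identifies $\Omega^n_{A/R}$ with $HH_n(A)$, and the de Rham differential with $B$ \cite[3.4.4, 2.3.3]{Lo}. By \cite[Theorem 7.2]{Ka}, the formula
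$$
C_{cl}^{-1}(r \otimes a_0\,da_1 \cdots da_n) = r\,a_0^p(a_1 \cdots a_n)^{p-1}\,da_1 \cdots da_n
$$
defines an isomorphism $\Omega^n_{A^{(1)}/R} \cong Z^n(A)/B^n(A)$. Its inverse $C_{cl}$ is the classical Cartier isomorphism.

\begin{prop}\label{comp.prop}
Let $C$ be any Cartier isomorphism over $R$, for any prime $p$. For every smooth commutative $R$-algebra $A$, the maps $\xi$ and $\zeta$ are injective, they identify $BHH_n(A)$ with $B^n(A)$ and $ZHH_n(A)$ with $Z^n(A)$, and $C = C_{cl}$.
\end{prop}

We adapt the proof of \cite[Proposition 5.1]{K1}, and add a rigidity argument that makes it independent of the construction of $C$.

\begin{lemma}\label{ind.le}
Let $A$ be smooth and commutative, and let $c:QHH_\idot(A) \to \Omega^\idot_{A^{(1)}/R}$ be an additive isomorphism. Assume that each $\Omega^n_{A^{(1)}/R}$ is generated as a group by forms $\eta$ for which there is $z \in ZHH_n(A)$ with $c(z)=\eta$ and $\zeta(z) = C_{cl}^{-1}(\eta)$ modulo $B^n(A)$. Then the conclusions of Proposition~\ref{comp.prop} hold for $A$ and $c$.
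\end{lemma}

\begin{proof}
The map $ZHH_\idot(A) \to QHH_\idot(A)$ is surjective, so $\xi$ is injective. We prove by induction on $n$ that $\zeta$ identifies $ZHH_n(A)$ with $Z^n(A)$. This is trivial for $n<0$.

Assume it in degrees $n-1$ and $n-2$. By the second sequence in \eqref{two.seq}, the map $\beta:HH_{n-1}(A) \to BHH_n(A)$ is surjective, with kernel $Z^{n-1}(A)$. Since $\zeta \circ \xi \circ \beta = d$, the map $\zeta \circ \xi$ identifies $BHH_n(A)$ with $B^n(A)$. Thus $\zeta$ induces a map $QHH_n(A) \to \Omega^n_{A/R}/B^n(A)$. By assumption, this map is $C_{cl}^{-1} \circ c$. It is therefore injective with image $Z^n(A)/B^n(A)$. This gives both the induction step and the equality $c = C_{cl}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{comp.prop}.]
First let $A$ be a polynomial algebra. Monomials are closed under multiplication. Hence sending a tensor of monomials to its $p$-fold repetition defines an $R$-linear section $A^{(1)}_\hash \to (i_p^*A_\hash)^\sigma$ of the map $\e$. Composing it with \eqref{f.eq}, we get a map
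$$
\Phi:\K(A^{(1)}_\hash) \to Z\K(A)
$$
whose projection $\ol{\Phi}$ to $Q\K(A)$ is an equivalence, by Lemma~\ref{hom.le}. In degree $n$, the edgewise subdivision isomorphism keeps the last $n$ tensor factors and multiplies the others \cite[Section 2]{K1}. So for monomials $g_l$, the map $\zeta \circ \Phi$ is given on Hochschild chains by
$$
g_0 \otimes \dots \otimes g_n \mapsto (g_0 \cdots g_n)^{p-1}g_0 \otimes g_1 \otimes \dots \otimes g_n.
$$
Antisymmetrizing, we see that $\zeta(\Phi(\eta))$ represents $C_{cl}^{-1}(\eta)$ for every form $\eta$. Thus Lemma~\ref{ind.le} applies to $c = \ol{\Phi}^{-1}$. It identifies $QHH_n(A)$ with $Z^n(A)/B^n(A)$, and $\ol{\Phi}$ with $C_{cl}^{-1}$.

It follows that $\Theta = C \circ \ol{\Phi} - \id$ is an additive endomorphism of $\Omega^n_{A^{(1)}/R}$ that commutes with all maps of polynomial algebras. Both $C$ and $\ol{\Phi}$ commute with the maps from and to cyclic homology. Hence $\Theta$ vanishes for $n=0$, where $HH_0=HC_0$. It also vanishes on exact forms, since they come from $HC_{n-1}$.

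Let $n \geq 1$ and $A = R[t_0,\dots,t_n]$, identify $A^{(1)}$ with $A$, and consider the form $\eta = r\,t_0\,dt_1 \cdots dt_n$, $r \in R$. We use substitutions defined over $\F_p$, which coincide with their own twists. For $l \geq 1$, the substitution $t_l \mapsto t_l+y^p$ with a new variable $y$ does not change $\eta$. So the coefficients of $\Theta(\eta)$ do not depend on $t_l$. The substitution $t_l \mapsto 0$ kills $\eta$, so every term of $\Theta(\eta)$ contains $dt_l$. Therefore $\Theta(\eta) = g(t_0)\,dt_1 \cdots dt_n$ for some polynomial $g$. Finally, the substitution $t_0 \mapsto t_0^p$ makes $\eta$ exact, so $g(t_0^p)=0$ and $g=0$. We have proved that $C(\Phi(\eta)) = \eta$.

Now let $A$ be any smooth commutative algebra. Every form $r \otimes a_0\,da_1 \cdots da_n$ is the image of $\eta$ under a map $R[t_0,\dots,t_n] \to A$. The images of $\Phi(\eta)$ under these maps satisfy the assumption of Lemma~\ref{ind.le} for $c=C$, and the proposition follows.
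\end{proof}

\end{document}
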